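# Analyticity of the regular free boundary in the Signorini problem by a contraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Koch, Petrosyan and Shi that the regular free boundary in the Signorini problem is real analytic. The gradient of the free boundary graph is the fixed point of a contraction in the supremum norm, and this contraction preserves a closed set of analytic functions. The proof uses no hodograph transform, no subelliptic or Schauder theory, and no estimates of higher derivatives.

## 1. Introduction

Let $n\ge3$ and $d=n-2$, and write $x=(t,s,y)\in\mathbb R^d\times\mathbb R\times\mathbb R$. Let $u$ solve the Signorini problem in a half ball:
$$
\Delta u=0\ \text{ for } y>0,\qquad u\ge0,\quad u_y\le0,\quad u\,u_y=0\ \text{ for } y=0 .
$$
Then $u$ is $C^{1,1/2}$ up to $\{y=0\}$ [AC]. We extend $u$ evenly in $y$, so that it is harmonic outside the contact set $\Lambda=\{y=0,\ u=0\}$. The free boundary $\Gamma$ is the boundary of $\Lambda$ relative to $\{y=0\}$. A point of $\Gamma$ is *regular* if its Almgren frequency is $3/2$.

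**Theorem 1** (Koch–Petrosyan–Shi [KPS]). *Near each regular point, $\Gamma$ is a real analytic surface of dimension $n-2$.*

We start from the same classical facts as [KPS, §§1.1, 1.3]; see [ACS] and [PSU, Chapter 9] for proofs. If $0$ is a regular point, then after a rotation of the variables $(t,s)$ the following hold.

* **(F1)** Near $0$, $\Lambda=\{y=0,\ s\le f(t)\}$, where $f\in C^1$, $f(0)=0$ and $\nabla f(0)=0$.
* **(F2)** For some $r_j\to0$ and $c_j>0$, we have $c_ju(r_jx)\to\operatorname{Re}(s+iy)^{3/2}$ in $C^1_{\rm loc}(\{y\ge0\})$.
* **(F3)** Let $x_0=(t,f(t),0)$ be near $0$, and let $e\in\{y=0\}$ satisfy $e\cdot(-\nabla f(t),1,0)>0$. Then $\partial_eu\ge0$ in a neighbourhood of $x_0$.

No other result on the Signorini problem is used.

### Previous proofs

The proof in [KPS] uses a hodograph–Legendre transform in two variables. It requires uniqueness of blow-ups, invertibility of the transform, $L^p$ theory for the Baouendi–Grushin operator, and inductive bounds on all derivatives of a solution of a fully nonlinear degenerate equation.

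Koch, Rüland and Shi [KRS1, KRS2] replaced the induction by the analytic implicit function theorem. They also treated variable coefficients and the fractional problem, which we do not consider. Their proof keeps the transform and needs Schauder theory in generalized Hölder spaces adapted to the Grushin operator. Work on the related problem of branch sets [K, LPZ] also uses a Legendre transform.

Without the transform, De Silva and Savin [DS] obtained $C^\infty$ regularity from higher order boundary Harnack estimates. Zhang combined such estimates with majorant series to prove analyticity in the classical obstacle problem [Z1]. For the Signorini problem with variable coefficients he obtained $C^{2,\alpha}$ regularity, and raised the possibility of reaching analyticity in this way [Z2].

### What is new

The contribution is the proof, in Sections 2–4. As in [ACS], $\nabla f$ is the boundary value of the quotient $-\nabla_tu/u_s$. Lemma 3 shows that such boundary quotients still exist for *complex, merely measurable* coefficients close to the identity. They are bounded, and they depend holomorphically on the coefficients. This one linear lemma and Banach's fixed point theorem lead directly from $C^1$ to analyticity.

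Several of the devices have precedents.

* The invariant cone in Lemma 3 is an elementary case of arguments of Ruelle and Rugh [Rue, Rug].
* Translations that are cut off and depend on a parameter go back to Angenent [A], and are used in [KRS1].
* Complex neighbourhoods that shrink at the boundary of a ball go back to Hopf [Ho].
* Deducing contraction from holomorphy is the idea of [EH].

The paper [KPS] also proves that the hodograph map is injective and that the Legendre transform is analytic. We do not need these statements, but Section 5 recovers both from Theorem 1.

## 2. The Dirichlet problem in a slit ball

Let $S=\{y=0,\ s\le0\}$, and let $B$ be a ball centred on the edge $\{s=y=0\}$. Let $H(B)$ be the closure of $C_c^\infty(\mathbb R^n\setminus S)$ in $H^1(B;\mathbb C)$. By Poincaré's inequality it is a Hilbert space with norm $\|\nabla h\|_{L^2(B)}$. Its elements with zero trace on $\partial B$ form the subspace $H_0(B)=H^1_0(B\setminus S)$.

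We use the following standard observation to check membership in $H(B)$.

> $(*)$ Let $h$ be real, continuous, and harmonic where it is nonzero. Then $h\in H^1_{\rm loc}$, and $h$ is an $H^1_{\rm loc}$ limit of functions vanishing near $\{h=0\}$.

To see this, apply Caccioppoli's inequality to the subharmonic functions $(\pm h-\kappa)_+$ and let $\kappa\downarrow0$. In particular $H(B)$ contains
$$
U=c_n\operatorname{Re}\sqrt{s+iy}\ \ge0,
$$
where $c_n$ is chosen so that $\|U\|_{H(B_1)}=1$.

Let $A$ be a bounded measurable complex matrix field. We call $h\in H(B)$ *$A$-harmonic* if $\int_BA\nabla h\cdot\nabla\varphi=0$ for all $\varphi\in H_0(B)$. Let $P$ be the orthogonal projection onto $H_0(B)^\perp$, and define $K_A:H(B)\to H_0(B)$ by
$$
\int_B\nabla K_Ah\cdot\nabla\varphi=\int_B(I-A)\nabla h\cdot\nabla\varphi\qquad(\varphi\in H_0(B)).
$$
Then $\|K_A\|\le\|A-I\|_\infty$, and $h$ is $A$-harmonic exactly when $h=Ph+K_Ah$.

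For $\|A-I\|_\infty\le\frac12$, put $P_A=(1-K_A)^{-1}P$. Thus $P_Ah$ is the unique $A$-harmonic function with the same trace as $h$ on $\partial B$. The Neumann series shows that $P_A$ depends holomorphically on $A\in L^\infty$, and that
$$
\|P_A\|\le2,\qquad\|P_A-P\|\le2\|A-I\|_\infty. \tag{1}
$$

We also recall the change of variables formula. Let $\Psi$ be bi-Lipschitz and orientation preserving. If $\operatorname{div}(A\nabla h)=0$ weakly, then $h\circ\Psi$ solves the equation with coefficients
$$
\Psi^*A=(\det J)\,J^{-1}(A\circ\Psi)\,J^{-T},\qquad J=D\Psi. \tag{2}
$$

## 3. Boundary quotients for complex coefficients

In this section $H=H(B_1)$. For $h\in H$ put
$$
\ell(h)=\int_{B_1}\nabla h\cdot\nabla U,\qquad h^\perp=h-\ell(h)U,\qquad (Rh)(x)=\sqrt2\,h(x/2).
$$
The operator $R$ is bounded on $H$. Let $M=RP$.

**Lemma 2.** *We have $\ell(h)\ge0$ whenever $h\ge0$. Moreover, there is $\delta=\delta(n)\in(0,\frac16)$ such that*
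$$
\ell(Mh)=\ell(h),\qquad\|(Mh)^\perp\|\le(1-6\delta)\|h^\perp\|\qquad(h\in H).
$$

*Proof.* We separate variables. Let $\psi_1,\psi_2,\dots$ be an orthogonal basis of real Dirichlet eigenfunctions of the connected open set $\partial B_1\setminus S$, ordered by eigenvalue. Let $h_j=|x|^{\gamma_j}\psi_j(x/|x|)\in H$, with $\gamma_j>0$, be their homogeneous harmonic extensions.

The first eigenvalue is simple, and $U$ restricts to a positive eigenfunction. So we may take $h_1=U$, and $\frac12=\gamma_1<\gamma_2\le\cdots$. Green's formula gives
$$
\int_{B_1}\nabla h\cdot\nabla h_j=\gamma_j\int_{\partial B_1}h\,\psi_j\qquad(h\in H).
$$
Taking $j=1$ proves the first claim. The formula also shows that the $h_j$ form an orthogonal basis of $H_0(B_1)^\perp$. Since $M$ vanishes on $H_0(B_1)$ and $Mh_j=2^{1/2-\gamma_j}h_j$, the second claim holds with $1-6\delta=2^{1/2-\gamma_2}$. ∎

Fix $\varepsilon_0=\varepsilon_0(n)\in(0,\frac12)$ with
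$$
2\varepsilon_0\|R\|\le\delta,\qquad 2\varepsilon_0\|U\|_{H(B_2)}\le\tfrac14 .
$$
Call $A$ *admissible* if $\|A-I\|_\infty\le\varepsilon_0$. Put $m=n-1-2\log_2(1-3\delta)$.

**Lemma 3.** *Let $A$ be admissible, let $v,w\in H$ be $A$-harmonic, and suppose that $\|w-U\|\le\frac12$. Then the numbers*
$$
q_k=\frac{\ell(R^kv)}{\ell(R^kw)}\qquad(k\ge0)
$$
*are well defined, satisfy $|q_k|\le8\|v\|$, and converge. Their limit, denoted $[v:w]$, is the only $q\in\mathbb C$ for which*
$$
\int_{B_r}|\nabla(v-qw)|^2=O(r^m)\qquad\text{as }r\to0. \tag{3}
$$

*Proof.* The functions $v_k=R^kv$ and $w_k=R^kw$ are $A_k$-harmonic, where $A_k(x)=A(2^{-k}x)$. Hence
$$
v_{k+1}=M_kv_k,\qquad w_{k+1}=M_kw_k,\qquad\text{where } M_k=RP_{A_k}.
$$
By (1), $\|M_k-M\|\le\delta$.

Put $a_k=|\ell(w_k)|$. We claim that $\|w_k^\perp\|\le a_k$ for all $k$. For $k=0$ we have $\|w^\perp\|\le\frac12\le a_0$. If the claim holds for $k$, then Lemma 2 gives
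$$
\|w_k\|\le2a_k,\qquad a_{k+1}\ge(1-2\delta)a_k,\qquad\|w_{k+1}^\perp\|\le(1-4\delta)a_k. \tag{4}
$$
So the claim holds for $k+1$. Thus (4) holds for all $k$, and $a_k>0$.

Next let $E_k=v_k-q_kw_k$. Then $\ell(E_k)=0$ and
$$
M_kE_k=E_{k+1}+(q_{k+1}-q_k)w_{k+1}.
$$
Applying $\ell$ gives $|q_{k+1}-q_k|\,a_{k+1}\le\delta\|E_k\|$. Therefore
$$
\|E_{k+1}\|\le\|M_kE_k\|+2\delta\|E_k\|\le(1-3\delta)\|E_k\| .
$$
Together with (4), these two inequalities yield
$$
\sum_{j\ge k}|q_{j+1}-q_j|\le\frac{\|E_k\|}{a_k}\cdot\frac{\delta}{1-2\delta}\sum_{i\ge0}\Big(\frac{1-3\delta}{1-2\delta}\Big)^i=\frac{\|E_k\|}{a_k}. \tag{5}
$$
So $q_k$ has a limit $q$. Since $|q_0|\le\|v\|/a_0$ and $\|E_0\|\le3\|v\|$, we obtain $|q_k|\le4\|v\|/a_0\le8\|v\|$.

Finally, $\|R^kh\|^2=2^{k(n-1)}\int_{B_{2^{-k}}}|\nabla h|^2$. So (3) is equivalent to $\|v_k-qw_k\|=O((1-3\delta)^k)$. The limit $q$ has this property, because $\|v_k-qw_k\|\le3\|E_k\|$ by (4) and (5). No other number has it, because $\|w_k\|\ge a_k\ge\frac12(1-2\delta)^k$. ∎

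The set $S$ and the function $U$ are invariant under translations in $t$. Lemma 3 therefore applies in the unit ball centred at any point $(t,0,0)$, and we write $[v:w](t)$ for the resulting quotient.

## 4. Proof of Theorem 1

For $p\in\mathbb C^d$ let
$$
\mathcal A(p)=\begin{pmatrix}I_d&-p&0\\-p^T&1+p^Tp&0\\0&0&1\end{pmatrix}.
$$
Fix $\varepsilon=\varepsilon(n)\in(0,\frac12)$ so small that, for complex vectors $p$ and complex matrices $J$,
$$
|p|\le3\varepsilon,\quad|J-I|\le\varepsilon\quad\Longrightarrow\quad\big|(\det J)J^{-1}\mathcal A(p)J^{-T}-I\big|\le\varepsilon_0 . \tag{6}
$$
Let $D$ be the open unit ball of $\mathbb R^d$.

### Step 1. Flattening and rescaling

Put
$$
\Phi(t,s,y)=(t,s+f(t),y),\qquad w=u_s\circ\Phi,\qquad v^i=-u_{t_i}\circ\Phi\quad(1\le i\le d).
$$
The functions $u_s$ and $u_{t_i}$ are continuous, vanish on $\Lambda$, and are harmonic elsewhere. By $(*)$ and (2), in small balls $B$ about $0$ the functions $w$ and $v^i$ belong to $H(B)$ and are $\mathcal A(\nabla f)$-harmonic.

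Now replace $u$ by the rescalings in (F2), multiplied by $2c_n/3$, and rescale $f$ accordingly. As $j\to\infty$,
$$
\nabla f\to0,\qquad w\to U,\qquad v^i\to0\qquad\text{uniformly on }B_3 .
$$
The last two convergences also hold in $H(B_2)$. This follows from Caccioppoli's inequality for $v^i$ and for $w-U$, since the latter vanishes on $S$ and solves
$$
\operatorname{div}\big(\mathcal A(\nabla f)\nabla(w-U)\big)=\operatorname{div}\big((I-\mathcal A(\nabla f))\nabla U\big)\quad\text{in }B_3\setminus S .
$$
Fixing $j$ large, we may therefore assume that (F1) and (F3) hold in $B_4$, and that
$$
|\nabla f|\le\varepsilon\ \text{ for }|t|\le2,\qquad\|w-U\|_{H(B_2)}\le\frac18,\qquad\sum_i\|v^i\|_{H(B_2)}\le\frac{\varepsilon}{16}. \tag{7}
$$

### Step 2. An equation for $\nabla f$

Let $A$ be admissible on $B_2$, and let $P_A$ be the solution operator on $B_2$. By (1) and (7),
$$
\|P_Aw-U\|\le\|P_A(w-U)\|+\|(P_A-P)U\|\le\tfrac12 .
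$$
So Lemma 3 defines
$$
Q(A,t)=\big([P_Av^i:P_Aw](t)\big)_{i=1}^d\in\mathbb C^d\qquad(t\in D).
$$
This function has three properties.

**(a)** *$|Q(A,t)|\le\varepsilon$.*

This follows from (1), (7) and the bound in Lemma 3.

**(b)** *$Q(A,t)$ is Borel in $t$. If $\lambda\mapsto A_\lambda\in L^\infty$ is holomorphic with admissible values, then $\lambda\mapsto Q(A_\lambda,t)$ is holomorphic.*

Indeed, the approximants $q_k$ are continuous in $t$, holomorphic in $\lambda$, and uniformly bounded. Their limit is holomorphic by Montel's theorem.

**(c)** *$Q(\mathcal A(\nabla f),t)=\nabla f(t)$.*

For $A=\mathcal A(\nabla f)$ we have $P_Aw=w$ and $P_Av^i=v^i$. Fix $t\in D$ and $\kappa>0$, and apply (F3) to the two vectors $\kappa e_s\pm(e_i+\partial_if(t)e_s)$. This gives
$$
|v^i-\partial_if(t)\,w|\le\kappa w\quad\text{near }(t,0,0).
$$
Since $\ell$ is a positive functional, $|q_k-\partial_if(t)|\le\kappa$ for large $k$. As $\kappa$ is arbitrary, (c) follows.

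### Step 3. A contraction

Let $X$ be the set of Borel maps $g:D\to\mathbb C^d$ with $|g|\le\varepsilon$. It is complete in the supremum metric. We extend each $g\in X$ by $\nabla f$ outside $D$, and regard $\mathcal A(g)$ as a matrix field on $B_2$ that depends only on $t$. We do not require $g$ to be a gradient. Define
$$
(\mathcal Fg)(t)=Q(\mathcal A(g),t).
$$
By (6) and (a)–(c), $\mathcal F$ maps $X$ into $X$ and fixes $\nabla f$.

Let $g_0,g_1\in X$ with $\sigma=\sup|g_1-g_0|>0$, and put $g_\tau=g_0+\tau(g_1-g_0)$. If $\tau\in\mathbb C$ is within distance $2\varepsilon/\sigma$ of $[0,1]$, then $|g_\tau|\le3\varepsilon$. On that set, $\tau\mapsto Q(\mathcal A(g_\tau),t)$ is holomorphic and bounded by $\varepsilon$. By Cauchy's estimate, its derivative on $[0,1]$ has norm at most $\sigma/2$. Hence
$$
\sup|\mathcal Fg_1-\mathcal Fg_0|\le\tfrac12\sup|g_1-g_0| .
$$
In particular, the iterates $\mathcal F^k0$ converge uniformly to $\nabla f$.

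### Step 4. The contraction preserves analyticity

Let $\mathbb B=\{\lambda\in\mathbb C^d:|\lambda|<\varepsilon\}$. Let $Y$ be the set of $g\in X$ such that, for each $t\in D$, the function
$$
\lambda\mapsto g\big(t+(1-|t|)\lambda\big),\qquad\lambda\in\mathbb B\cap\mathbb R^d,
$$
has a holomorphic extension $G(t,\cdot)$ to $\mathbb B$ with $|G|\le\varepsilon$. Then $0\in Y$, and $Y$ is closed in $X$ by Montel's theorem. We show that $\mathcal F(Y)\subset Y$.

Let $g\in Y$ and $A=\mathcal A(g)$. For real $\lambda\in\mathbb B$ put
$$
\Psi_\lambda(x)=x+\chi(x)(\lambda,0,0),\qquad\chi(x)=(1-|x|)_+,\qquad A_\lambda=\Psi_\lambda^*A .
$$
By (6), $A_\lambda$ is admissible. The map $\Psi_\lambda$ is a bi-Lipschitz homeomorphism of $B_2$. It preserves $S$ and is the identity outside $B_1$. Uniqueness in the Dirichlet problem gives
$$
P_{A_\lambda}h=(P_Ah)\circ\Psi_\lambda\qquad(h\in H(B_2)). \tag{8}
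$$
Condition (3), which characterizes the boundary quotient, is invariant under bi-Lipschitz changes of variables. Therefore
$$
(\mathcal Fg)\big(t+(1-|t|)\lambda\big)=Q(A_\lambda,t)\qquad(t\in D). \tag{9}
$$

It remains to extend $A_\lambda$ to complex $\lambda$. Outside $B_1$ it does not depend on $\lambda$. At $x=(t,s,y)\in B_1\setminus\{0\}$ it is given by (2), with
$$
J=I+(\lambda,0,0)\otimes\nabla\chi(x),\qquad A(\Psi_\lambda(x))=\mathcal A\Big(G\Big(t,\frac{1-|x|}{1-|t|}\,\lambda\Big)\Big).
$$
Since $0<1-|x|\le1-|t|$, these formulas are holomorphic in $\lambda\in\mathbb B$. By (6), the resulting matrix satisfies $|A_\lambda(x)-I|\le\varepsilon_0$.

The Taylor coefficients of $A_\lambda(x)$ at $\lambda=0$ are measurable in $x$, being limits of real difference quotients. They obey Cauchy's estimates uniformly in $x$. So $\lambda\mapsto A_\lambda$ is holomorphic from $\mathbb B$ into $L^\infty$, with admissible values.

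By (a) and (b), the right side of (9) is holomorphic on $\mathbb B$ and bounded by $\varepsilon$. Thus $\mathcal Fg\in Y$.

We conclude that $\nabla f=\lim_k\mathcal F^k0$ belongs to $Y$. Taking $t=0$ in the definition of $Y$ shows that $\nabla f$ extends holomorphically to $\mathbb B$. This proves Theorem 1. ∎

## 5. Complement: the hodograph–Legendre transform

The following corollary contains Theorems 1.1, 1.2 and 6.1 of [KPS] in their original form.

**Corollary 4.** *The map $T(x)=(t,u_s,u_y)$ is injective near $0$ in $\{y\ge0\}$. The function $V(t,p_1,p_2)$ defined by $V\circ T=u-su_s-yu_y$ extends analytically to a neighbourhood of $0$, and $\partial_{p_1}V(t,0,0)=-f(t)$.*

We use one more classical theorem: a distribution annihilated by a linear elliptic operator with analytic, possibly complex, coefficients is analytic [Hö, Theorem 8.6.1].

*Proof.* Let $\nu=(-\nabla f,1)/\sqrt{1+|\nabla f|^2}$. By Theorem 1,
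$$
\Theta(t,s,y)=\big((t,f(t))+s\nu(t),\,y\big)
$$
is an analytic change of coordinates near $0$, with $D\Theta(0)=I$. In these coordinates the Laplacian is $\partial_s^2+\partial_y^2+b\,\partial_s+L'$. Here $L'$ is a second order operator in $t$, and all coefficients are analytic functions of $(t,s)$.

Let $h$ be one of $u\circ\Theta$, $u_s\circ\Theta$, $u_y\circ\Theta$, extended evenly from $\{y\ge0\}$. By $(*)$, $h$ is $\Theta^*I$-harmonic in a small ball. In the third case $S$ is replaced by the opposite half plane.

*Analyticity in $t$.* Apply (8) in that ball, with $A=\Theta^*I$ and with a smooth cut-off $\chi$ equal to $1$ near $0$. It gives $h\circ\Psi_\lambda=P_{A_\lambda}h$. Since $A$ is analytic, $A_\lambda$ extends holomorphically to small complex $\lambda$. Hence so does $\lambda\mapsto h(\cdot+(\lambda,0,0))$, with values in $H^1$ of a smaller ball.

*Analyticity in square root coordinates.* Write $s+iy=\zeta^2$, where $\zeta=\xi+i\eta$ and $\xi,\eta\ge0$, and put $\hat h(t,\zeta)=h(t,s,y)$. For $u$ and $u_s$, extend $\hat h$ oddly in $\xi$ and evenly in $\eta$. For $u_y$, do the opposite. These reflections match the boundary conditions. So $\hat h$ is continuous, vanishes on $\{\zeta=0\}$, and elsewhere solves $\mathcal L\hat h=0$, where
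$$
\mathcal L=\partial_\xi^2+\partial_\eta^2+2b\,(\xi\partial_\xi-\eta\partial_\eta)+4|\zeta|^2L' .
$$
The equation holds across $\{\zeta=0\}$ in the sense of distributions. Indeed, cutting off a test function at $|\zeta|\sim\kappa$ produces an error $O(\sup_{|\zeta|\le2\kappa}|\hat h|)$, which tends to $0$.

The operation $h\mapsto\hat h$ is bounded from $H^1$ to $L^1$ near $0$. This follows from Sobolev's and Hölder's inequalities, since the Jacobian $1/(4|s+iy|)$ is locally in $L^p$ for every $p<2$. Thus $\hat h(t+\lambda,\zeta)$ extends to a holomorphic $L^1$-valued function $\hat h_\lambda$ of $\lambda$.

Let $\mathcal L_\lambda$ be $\mathcal L$ with its coefficients evaluated at $t+\lambda$. The identities $\mathcal L_\lambda\hat h_\lambda=0$ and $\partial_{\lambda_j}\hat h_\lambda=\partial_{t_j}\hat h_\lambda$ hold for real $\lambda$, and hence for complex $\lambda$. So $W(\tau,t,\zeta)=\hat h_{i\tau}(t,\zeta)$, with $\tau\in\mathbb R^d$ small, satisfies
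$$
(\Delta_\tau+\Delta_t+\mathcal L_{i\tau})W=0 .
$$
This operator has analytic coefficients, and its principal part at the origin is the Laplacian in $(\tau,t,\xi,\eta)$. Therefore $W$ is analytic near $0$, and so is $\hat h=W(0,\cdot)$.

*Inversion.* By parity, $\widehat{u_s}=\xi\alpha$ and $\widehat{u_y}=\eta\beta$ with $\alpha,\beta$ analytic. For both of these functions, (F2) gives $h(0,0,4r_j)/h(0,0,r_j)\to2$. So both vanish to exactly first order at $0$ along the line $t=0$, $\xi=\eta$. That is, $\alpha(0)\beta(0)\neq0$.

In the coordinates $(t,\xi,\eta)$, the map $T$ is thus the restriction to $\{\xi,\eta\ge0\}$ of an analytic map $\hat T$. Its differential at $0$ is $\operatorname{diag}(I_d,\alpha(0),\beta(0))$, so $\hat T$ has an analytic local inverse, and $T$ is injective. The function $u-su_s-yu_y$ is also analytic in these coordinates. Composing it with $\hat T^{-1}$ extends $V$ analytically.

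Finally, in the original coordinates,
$$
d(V\circ T)=\nabla_tu\cdot dt-s\,du_s-y\,du_y\qquad(y>0).
$$
Hence $(\partial_{p_1}V)\circ T=-s$. Letting $x\to(t,f(t),0)$ gives $\partial_{p_1}V(t,0,0)=-f(t)$. ∎
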